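\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Ergodic theorems along left F\o lner sequences]{The mean ergodic theorem along left F\o lner sequences in solvable and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
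Bj\"orklund and Fish proved the mean ergodic theorem along all \emph{left} F\o lner sequences in countable amenable groups without ICC quotients, and asked whether it fails for every amenable ICC group. We prove it for all countable virtually solvable groups, and more generally whenever there is a finite normal series whose factors have no ICC quotients. We also prove it for all countable amenable linear groups in characteristic different from $2$ and $3$. The question thus has a negative answer, even for simple groups.

The absence of ICC quotients turns out to be the exact condition for the theorem to hold on all \emph{reflexive Banach spaces}. Finally, we show that the Hilbert space theorem fails for every highly transitive amenable group, and hence for some finitely presented elementary amenable groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General comments}
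Let $G$ be a countable amenable group and let $(\cH,\pi)$ be a unitary representation of $G$. For a subgroup $L<G$, let $P_L$ be the orthogonal projection onto the space $\cH^L$ of $L$-invariant vectors. For a non-empty finite set $F\subset G$, put
\[
\pi[F]=\frac1{|F|}\sum_{s\in F}\pi(s).
\]
A sequence $(F_n)$ of such sets is \emph{left F\o lner} if $|sF_n\triangle F_n|=o(|F_n|)$ for all $s\in G$, and \emph{right F\o lner} if $|F_ns\triangle F_n|=o(|F_n|)$ for all $s\in G$. The classical mean ergodic theorem \cite{Eb} says that $\pi[F_n]v\to P_Gv$ in norm along right F\o lner sequences. Along left F\o lner sequences only weak convergence is automatic; see \cite{BF}, or the recent account in \cite{BR}.

Following Bj\"orklund and Fish \cite{BF}, we say that the \emph{Left Strong Ergodic Theorem} (LSET) holds for $G$ if $\pi[F_n]v\to P_Gv$ in norm for all unitary representations, all vectors and all left F\o lner sequences. A group is \emph{ICC} if it is non-trivial and all of its non-trivial conjugacy classes are infinite. Theorem 1.3 of \cite{BF} establishes the LSET for groups without ICC quotients. Among finitely generated groups, these are exactly the virtually nilpotent ones (see e.g.\ \cite{FHTV}). The same paper shows that the LSET fails for the group of finitely supported permutations of $\bN$, and asks whether it fails for \emph{every} countable amenable ICC group. We know of no later work that enlarges the class of groups with the LSET. A different left--right asymmetry of amenable groups was recently classified in \cite{AK}.

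\subsection{The Left Strong Ergodic Theorem for solvable groups}
The theorem of Bj\"orklund and Fish is the case $r=1$ of our first result.

\begin{theorem}\label{main}
Let $G$ be a countable amenable group with normal subgroups
\[
\{e\}=N_0<N_1<\dots<N_r=G
\]
such that no $N_i/N_{i-1}$ has an ICC quotient. Then, for every unitary representation $(\cH,\pi)$, every $v\in\cH$ and every left or right F\o lner sequence $(F_n)$,
\begin{equation}\label{uniform}
\lim_n\ \sup_{g\in G}\ \big\|\pi[F_ng]v-P_Gv\big\|=0 .
\end{equation}
In particular, the LSET holds for every countable virtually solvable group.
\end{theorem}

The lamplighter group $(\bZ/2\bZ)\wr\bZ$, the group $\bZ[1/2]\rtimes\bZ$ and the affine groups of countably infinite fields are solvable and ICC. Each of them answers the question above in the negative. The affine groups were singled out as an undecided case in \cite[Section 7]{BF}.

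Theorem \ref{main} comes from the first half of the following principle. Recall that an \emph{FC-group} is a group all of whose conjugacy classes are finite.

\begin{theorem}[Extension principle]\label{ext}
Let $N$ be a normal subgroup of a countable amenable group $G$.
\begin{enumerate}[(a)]
\item If $N$ has no ICC quotients, then the LSET holds for $G$ if and only if it holds for $G/N$.
\item If $G/N$ is an FC-group and the LSET holds for $N$, then it holds for $G$.
\end{enumerate}
\end{theorem}

\subsection{Linear groups}
The LSET can also hold when there are no normal subgroups to exploit. In the next theorem their role is taken over by a uniform spectral gap for finite groups.

\begin{theorem}\label{linear}
Let $\bF$ be a field and let $G<\GL_d(\bF)$ be countable and amenable. If $\operatorname{char}\bF\notin\{2,3\}$, or if $G$ is finitely generated, then the LSET holds for $G$. It also holds for the infinite simple groups $\PSL_d(\overline{\bF}_p)$, for all $d\ge2$ and all primes $p$.
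\end{theorem}

\subsection{ICC quotients and reflexive Banach spaces}
The converse suggested by the question of Bj\"orklund and Fish becomes true if more representations are allowed.

\begin{theorem}\label{reflexive}
For a countable amenable group $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item $G$ has no ICC quotients.
\item For every representation $\pi$ of $G$ by linear isometries of a reflexive Banach space, the averages $\pi[F_n]v$ converge in norm for all vectors $v$ and all left F\o lner sequences $(F_n)$.
\end{enumerate}
\end{theorem}

\subsection{Groups for which the Left Strong Ergodic Theorem fails}
The series in Theorem \ref{main} has to be finite. In Subsection \ref{sub:ut} we give a residually nilpotent group, exhausted by an ascending sequence of normal subgroups with abelian factors, for which the LSET fails.

Finite generation does not guarantee the LSET either. An action on an infinite set is \emph{highly transitive} if every bijection between finite subsets is induced by a group element.

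\begin{theorem}[Failure for highly transitive groups]\label{fail}
Suppose that a countable amenable group $G$ acts highly transitively on an infinite set. Then there are a unitary representation $\pi$ without non-zero invariant vectors, a unit vector $v$ and a sequence $(g_n)$ in $G$ such that
\[
\lim_n\|\pi(sg_n)v-\pi(g_n)v\|=0\quad\text{for all } s\in G.
\]
Consequently $G$ is flabby in the sense of \cite{BF}, and the LSET fails for $G$.
\end{theorem}

This applies to Houghton's group $H_3$, a finitely presented extension of the finitary symmetric group by $\bZ^2$ (see \cite{Br}). It also applies to the commutator subgroup of the topological full group of an infinite minimal subshift, acting on an orbit. That group is finitely generated, simple and amenable \cite{Ma,JM}.

\subsection{What remains open}
We do not obtain an algebraic description of all groups with the LSET. Theorems \ref{linear} and \ref{fail} show that infinite simple groups occur on both sides. We also do not know whether the LSET is preserved by arbitrary extensions.

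The restriction on the characteristic in Theorem \ref{linear} is caused only by the Suzuki and Ree groups over infinite locally finite fields. For these we lack a substitute for Lemma \ref{gap}, which is a uniform expansion estimate of the kind studied in \cite{BB}.

\subsection{Organization of the paper}
Section \ref{sec:firm} reformulates the LSET in terms of single vectors. Theorems \ref{main} and \ref{ext} are proved in Section \ref{sec:ext}. Sections \ref{sec:lin}, \ref{sec:refl} and \ref{sec:fail} contain the proofs of Theorems \ref{linear}, \ref{reflexive} and \ref{fail} respectively.

\section{Firm vectors}\label{sec:firm}

Let $\pi$ be an isometric representation of a countable amenable group $G$ on a reflexive Banach space $E$. For every subgroup $M<G$, the mean ergodic theorem \cite{Eb} gives
\begin{equation}\label{split}
E=E^M\oplus\overline{\operatorname{span}}\{v-\pi(s)v: v\in E,\ s\in M\},
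\end{equation}
and $P_M$ denotes the projection onto the first summand. The letter $\mu$ stands for a finitely supported probability measure, and $\pi(\mu)=\sum_s\mu(s)\pi(s)$. Hilbert spaces other than ultrapowers are taken to be separable, as we may pass to cyclic subrepresentations.

\begin{definition}[Firm vector]
A vector $v\in E$ is \emph{firm} if the number
\[
\delta(v)=\inf_\mu\ \sup_{g\in G}\|\pi(\mu)\pi(g)v\|
\]
is zero.
\end{definition}

The first lemma is a version of the transfer principle of \cite{BF}.

\begin{lemma}\label{transfer}
For every left or right F\o lner sequence $(F_n)$,
\[
\lim_n\ \sup_g\|\pi[F_n]\pi(g)v\|=\delta(v).
\]
The firm vectors form a closed invariant subspace. Moreover, $\pi[F_n]v\to P_Gv$ in norm along all left F\o lner sequences if and only if $v-P_Gv$ is firm.
\end{lemma}

\begin{proof}
Each term of the sequence is at least $\delta(v)$. Fix $\mu$. In operator norm, $\pi[F_n]-\pi(\mu)\pi[F_n]\to0$ in the left case, and $\pi[F_n]-\pi[F_n]\pi(\mu)\to0$ in the right case. Both $\pi(\mu)\pi[F_n]\pi(g)v$ and $\pi[F_n]\pi(\mu)\pi(g)v$ have norm at most $\sup_h\|\pi(\mu)\pi(h)v\|$. This proves the formula, which shows that $\delta$ is an invariant seminorm dominated by the norm. The last assertion follows because $(F_ng_n)$ is left F\o lner whenever $(F_n)$ is.
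\end{proof}

Thus the LSET is equivalent to \eqref{uniform}, and to the firmness of all vectors in unitary representations without non-zero invariant vectors. In particular it passes to quotient groups. It also passes to direct products $G_1\times G_2$. Indeed, $\cH^{G_1}$ is a representation of $G_2$, and on its complement we use that $\|\pi(\mu)\pi(g_1g_2)v\|=\|\pi(\mu)\pi(g_1)v\|$ for $g_i\in G_i$ and $\mu$ supported on $G_1$.

\begin{remark}
The estimate for the left case works unchanged for left F\o lner sequences in a coset space $G/H$ and $v\in\cH^H$. Hence the LSET for $G$ implies it for every triple $(G,H,G)$ in the sense of \cite{BF}.
\end{remark}

The next lemma lets us test firmness on vectors of a special form. Fix a free ultrafilter $\omega$ on $\bN$. We regard $\cH$ as the subspace of constant sequences in its ultrapower $\cH_\omega$. The orthogonal projection $J:\cH_\omega\to\cH$ is then the weak limit along $\omega$.

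\begin{lemma}\label{limit}
Let $(\cH,\pi)$ be a unitary representation, and suppose that $v\in\cH$ is not firm. Then there is a sequence $(g_n)$ in $G$ with the following property. Let $\rho$ be the representation of $G$ on $\cH_\omega$ given by $\rho(s)=(\pi(g_n^{-1}sg_n))_n$, and let $\xi$ be the projection of $v$ onto the $\rho(G)$-invariant vectors. Then $J\xi$ is not firm.
\end{lemma}

\begin{proof}
Take a right F\o lner sequence $(F_n)$ and elements $g_n$ with $\|\pi[F_n]\pi(g_n)v\|\to\delta(v)$. For every $\mu$ we have
\[
\|\pi[F_n]\pi(g_n)v\|\le\|\pi(\mu)\pi(g_n)v\|+o(1),
\]
so $\|\rho(\mu)v\|\ge\delta(v)>0$. Since $\xi$ lies in the closed convex hull of $\rho(G)v$, it is non-zero. Also $J\xi\ne0$, because $\langle J\xi,v\rangle=\|\xi\|^2$. Finally, for every $\mu$,
\[
\|J\xi\|^2=\langle J\xi,\xi\rangle=\langle\rho(\mu)J\xi,\xi\rangle
\le\|\xi\|\,\sup_g\|\pi(\mu)\pi(g)J\xi\|.\qedhere
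\]
\end{proof}

\section{Proof of the Extension Principle}\label{sec:ext}

Theorem \ref{main} follows from Theorem \ref{ext}(a) by induction on $r$, together with Lemma \ref{transfer}. A virtually solvable group satisfies its hypothesis: take the derived series of a solvable normal subgroup of finite index. It remains to prove Theorem \ref{ext}.

\subsection{Normal subgroups without ICC quotients}
As in Mackey's analysis of normal subgroups, we decompose a representation over a commutative algebra attached to $N$. We then compare it with a Koopman representation of $G/N$, in the manner of Herz's majorization principle.

\begin{proof}[Proof of Theorem \ref{ext}(a)]
We have seen that the LSET passes to quotients. Suppose that it holds for $G/N$ and fails for $G$. Passing to the orthogonal complement of the invariant vectors and the firm vectors, we obtain a non-zero representation $(\cH,\pi)$ in which no non-zero vector is invariant or firm. We shall find a non-zero firm vector in it.

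The hypotheses pass to the images of $G$ and $N$, so we may assume that $\pi$ is faithful. The group $N$ is then non-trivial, as the LSET holds for $G/N$, and it is not ICC. Let $C_1,C_2,\dots$ list the finite conjugacy classes of $N$, with repetitions allowed. Their union $A$ is a non-trivial normal subgroup of $G$. The invariant subspace $(\cH^A)^\perp$ is non-zero by faithfulness. Restricting to it, we may assume that $\cH^A=\{0\}$.

The operators $\pi[C_j]$ commute with $\pi(N)$, and hence with each other. They are permuted by taking adjoints and by conjugation with $\pi(G)$. So they generate a commutative unital $C^*$-algebra, on whose compact metrizable spectrum $\Omega$ the group $G/N$ acts. Its spectral measure $\Pi$ satisfies
\[
\pi(g)\Pi(B)\pi(g)^{-1}=\Pi(gB)\quad\text{for all Borel sets }B\subset\Omega .
\]
Put $\nu_v(B)=\|\Pi(B)v\|^2$. Choose a unit vector $w$ of maximal spectral type and set $\nu=\nu_w$. This measure is quasi-invariant. Let $\kappa$ be the Koopman representation on $L^2(\Omega,\nu)$, which factors through $G/N$. For $v\in\cH$ define $|v|=(d\nu_v/d\nu)^{1/2}$, the pointwise norm of $v$ in the direct integral decomposition of $\cH$ over $\Omega$. Then
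\[
\big\||v|\big\|_2=\|v\|,\qquad |v+v'|\le|v|+|v'|,\qquad |\pi(g)v|=\kappa(g)|v| .
\]

\emph{Case 1: $\kappa$ has no non-zero invariant vector.} By the LSET for $G/N$, the function $|w|$ is firm for $\kappa$. Since
\[
\|\pi(\mu)\pi(g)w\|\le\big\|\kappa(\mu)\kappa(g)|w|\big\|_2 ,
\]
the vector $w$ is firm.

\emph{Case 2: $\kappa$ has a non-zero invariant vector $h$.} Taking absolute values, we may assume that $h\ge0$. Choose $c>0$ with $\nu(h>c)>0$, and put $v=c\,\Pi(\{h>c\})w$. Then $v\ne0$ and $|v|\le h$. Hence
\[
|\pi(g)v|\le h\quad\text{for all } g\in G .
\]
The operator
\[
\sigma_n=\prod_{j\le n}\Big(\frac{1+\pi[C_j]}2\Big)^n
\]
has the form $\pi(\mu_n)$. As functions on $\Omega$, the $\sigma_n$ are bounded by $1$, and they tend to zero outside the set $Z$ where all $\pi[C_j]$ equal $1$. By strict convexity, a vector fixed by all $\pi[C_j]$ is fixed by $A$. Thus $\Pi(Z)=0$, and dominated convergence gives
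\[
\sup_g\|\pi(\mu_n)\pi(g)v\|^2\le\int_\Omega|\sigma_n|^2h^2\,d\nu\longrightarrow0 .
\]
So $v$ is firm. In both cases we have reached a contradiction.
\end{proof}

\subsection{Quotients with finite conjugacy classes}

\begin{proof}[Proof of Theorem \ref{ext}(b)]
The group $Q=G/N$ has no ICC quotients, so it satisfies the LSET by part (a). It therefore suffices to show that all vectors are firm when $\cH^N=\{0\}$. Suppose that $v$ is not firm, and take $(g_n)$, $\rho$ and $\xi$ from Lemma \ref{limit}.

Let $\bar g$ denote the image of $g$ in $Q$. For $q\in Q$, the sequence $\bar g_n^{-1}q\bar g_n$ takes finitely many values, so it has a limit $\alpha(q)$ along $\omega$. The map $\alpha$ is an injective homomorphism that sends each conjugacy class into itself. It is therefore an automorphism of $Q$. The action of $\rho(G)$ on the $\rho(N)$-invariant vectors factors through $Q$. Hence $\tau(\alpha(\bar s))=\rho(s)$ defines a representation $\tau$ of $Q$ on these vectors.

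Let $v'$ be the projection of $v$ onto the $\rho(N)$-invariant vectors, and put
\[
K(q)=\overline{\operatorname{conv}}\{\pi(s)v:\bar s=q\}\subset\cH .
\]
The vector $v'$ lies in the closed convex hull of $\rho(N)v$, and $K(q)$ is weakly closed. Hence
\begin{equation}\label{degree}
J\tau(q)v'\in K(q)\quad\text{for all } q\in Q .
\end{equation}

Fix $\eps>0$. There is a finitely supported probability measure $\lambda$ on $Q$ with $\|\tau(\lambda)v'-\xi\|<\eps$. Since $\xi$ is $\tau(Q)$-invariant, we get for every $g\in G$
\[
\Big\|\pi(g)J\xi-\sum_q\lambda(q)\,\pi(g)J\tau(\bar g^{-1}q)v'\Big\|<\eps .
\]
By \eqref{degree}, the vector $\pi(g)J\tau(\bar g^{-1}q)v'$ belongs to $\pi(g)K(\bar g^{-1}q)=K(q)$. This set does not depend on $g$, and it is the closed convex hull of a single $N$-orbit. By the LSET for $N$ and Lemma \ref{transfer}, some finite set $F\subset N$ satisfies $\|\pi[F]u\|\le\eps$ for all $u\in K(q)$ and all $q$ in the support of $\lambda$. Hence $\sup_g\|\pi[F]\pi(g)J\xi\|\le2\eps$. So $J\xi$ is firm, contrary to Lemma \ref{limit}.
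\end{proof}

\section{A Left Strong Ergodic Theorem for linear groups}\label{sec:lin}

The essential case of Theorem \ref{linear} is the following one, which holds in every characteristic.

\begin{proposition}\label{lie}
Let $\bG$ be a simply connected, absolutely almost simple algebraic group over a finite field $k_0$, and let $K$ be an infinite algebraic extension of $k_0$. Then the LSET holds for the locally finite group $\bG(K)$.
\end{proposition}

\subsection{Reduction to Proposition \ref{lie}}
We use three known results.
\begin{enumerate}[(1)]
\item An amenable linear group has a solvable normal subgroup with locally finite quotient. It is virtually solvable if it is finitely generated or if the characteristic is zero (Tits \cite{Ti}).
\item Every adjoint simple algebraic group $\bH$ over an algebraically closed field has a finite-dimensional rational representation with the following property. If a finite subgroup $\Delta$ has the same invariant subspaces as $\bH$, then there is a Frobenius map $\sigma$ such that $[\bH^\sigma,\bH^\sigma]$ is simple and $[\bH^\sigma,\bH^\sigma]<\Delta<\bH^\sigma$ (Larsen--Pink \cite[Theorem 0.5]{LP}).
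\item An infinite simple locally finite linear group is a simple group of Lie type over an infinite locally finite field (Belyaev, Borovik, Hartley--Shute and Thomas; see \cite{HS,Th}).
\end{enumerate}
The field in (3) has the characteristic of the given linear representation, since an infinite elementary abelian $p$-group is linear only in characteristic $p$. Apart from the Suzuki and Ree groups, which live in characteristics $2$ and $3$, the groups in (3) are quotients of the groups in Proposition \ref{lie}.

\begin{proof}[Proof of Theorem \ref{linear}]
The claim about $\PSL_d(\overline\bF_p)$ follows from the case $\bG=\SL_d$. For the rest, (1) and Theorem \ref{main} let us assume that $\bF$ is algebraically closed of characteristic $p\ge5$. Theorem \ref{ext} allows us to pass to a normal subgroup of finite index and to divide by a solvable normal subgroup. So we may assume that $G$ is Zariski dense in a product $\bH_1\times\dots\times\bH_m$ of adjoint simple groups.

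Let $G_i$ be the projection of $G$ to $\bH_i$. By density, $G_i$ has no non-trivial normal subgroup that is solvable or finite. Hence $G_i$ is locally finite, by (1). Write it as an increasing union of finite subgroups $\Delta$. In the representation given by (2), these eventually have the same linear span as $\bH_i$. They are also eventually not metabelian. So $[\Delta,\Delta]$ is eventually a non-abelian simple group, and $[G_i,G_i]$ is infinite and simple. By (3) and Proposition \ref{lie}, it satisfies the LSET.

The group $[G,G]$ is a subdirect product of the non-abelian simple groups $[G_i,G_i]$. It is thus isomorphic to the direct product of some of them, and satisfies the LSET. Theorem \ref{ext}(b) completes the proof.
\end{proof}

\subsection{A uniform spectral gap}
Write
\[
u^+(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\qquad u^-(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix}.
\]
What matters in the next lemma is that the bound does not depend on $t$. Sharper bounds for related generating sets follow from Drinfeld's theorem; see \cite{Lu}, where subgroups of type $\SL_2$ and bounded generation are also used to treat groups of Lie type. We give a direct proof by the counting and multiplicity method of Sarnak and Xue \cite{SX}.

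\begin{lemma}\label{gap}
Let $k$ be a field with $q$ elements and let $t$ be algebraic of degree $d\ge2$ over $k$. Put $\Gamma=\SL_2(k(t))$, $A=u^+(k)$ and $B=u^-(tk)$. In every unitary representation of $\Gamma$,
\[
\|P_AP_B-P_\Gamma\|\le6q^{-1/12}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda<\SL_2(k[X])$ be generated by $\tilde A=u^+(k)$ and $\tilde B=u^-(Xk)$. After substituting $X=Y^2$ and conjugating by $\operatorname{diag}(Y,1)$, the generators become $u^\pm(aY)$ with $a\in k$. A reduced word of length $\ell$ in these has degree exactly $\ell$ in $Y$. Hence $\Lambda=\tilde A*\tilde B$, and an element $W=(w_{ij})$ of length $\ell$ satisfies
\[
\deg w_{11},\ \deg w_{22}\le\ell/2,\qquad \deg w_{12},\ \deg(w_{21}/X)\le(\ell-1)/2 .
\]
Moreover, $W$ is upper unitriangular modulo $X$. Put $n=3d$, and let $f$ be the minimal polynomial of $t$.

\emph{Step 1. For $\ell\le2n$, at most $3\cdot2^\ell q^{\ell/2+1}$ elements of length $\ell$ are congruent to the identity modulo $f$.}

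For such an element, $Xf$ divides $w_{11}-1$, $w_{22}-1$ and $w_{21}$, and $f$ divides $w_{12}$. So $Xf^2$ divides
\[
w_{11}+w_{22}-2=w_{12}w_{21}-(w_{11}-1)(w_{22}-1).
\]
Since $\ell\le6d$, the number of possible diagonals is at most
\[
q^{\max(\ell/2-d,\,0)+\max(\ell/2-2d,\,0)}\le q^{\ell/2}.
\]
If $w_{11}w_{22}\ne1$, then the diagonal determines the non-zero polynomial $w_{12}w_{21}$. It has degree at most $\ell$, and hence at most $2^\ell q$ factorizations into two factors. If $w_{11}w_{22}=1$, then $w_{11}=w_{22}=1$ and an off-diagonal entry vanishes, which leaves at most $2q^{(\ell+1)/2}$ matrices. This proves Step 1.

\emph{Step 2. Let $L_j=\tilde A$ for odd $j$ and $L_j=\tilde B$ for even $j$. Let $x_j\in L_j$ be independent and uniformly distributed. If $W$ has length $\ell$, then}
\[
\mathbb P(x_1\cdots x_{2n}=W)\le4^nq^{-n-\ell/2}.
\]

Put $r_j=(x_1\cdots x_j)^{-1}W$. Given the past, $r_j$ is uniform on the coset $L_jr_{j-1}$. This coset has a unique shortest element, say of length $m_j$. Call step $j$ \emph{short} if $r_j$ is that element. This has conditional probability $1/q$.

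We have $m_1\ge\ell-1$. After a short step $m_{j+1}\ge m_j-1$, and after any other step $m_{j+1}=m_j+1$. If $r_{2n}=e$, then $m_{2n}=0$ and the last step is short. If $c$ of the earlier steps are short, it follows that $0\ge\ell-1+(2n-1-c)-c$. So at least $n+\ell/2$ steps are short in total. Summing over the at most $4^n$ possible sets of short steps proves Step 2.

\emph{Step 3.} In the regular representation of $\Gamma$, the trace of $(P_AP_BP_A)^n$ equals that of $(P_AP_B)^n$. This is $|\Gamma|$ times the probability that $x_1\cdots x_{2n}$ is congruent to the identity modulo $f$. Since $|\Gamma|\le q^n$, the trace is at most
\[
q^n\sum_{\ell=0}^{2n}3\cdot2^\ell q^{\ell/2+1}\cdot4^nq^{-n-\ell/2}\le6q\cdot16^n .
\]
By the classical bound of Frobenius and Schur, a non-trivial irreducible representation of $\Gamma$ has dimension at least $(q^d-1)/2\ge q^d/3$. It occurs at least that often in the regular representation. In such a representation we thus have
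\[
\|P_AP_B\|^{2n}\le18\cdot16^nq^{1-d}\le18\cdot16^nq^{-n/6}.
\]
Since $n\ge6$ and $4\cdot18^{1/12}<6$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{lie}}
Put $G=\bG(K)$. This group is Zariski dense in $\bG$ \cite[18.3]{Bo}. Choose opposite Borel subgroups $\mathbf B^\pm$ defined over $k_0$, with unipotent radicals $\mathbf U^\pm$. The highest root is Galois invariant. So there is a $k_0$-homomorphism $\varphi:\SL_2\to\bG$ such that $x=\varphi\circ u^+$ and $y=\varphi\circ u^-$ parametrize the root subgroups of the highest and the lowest root. The group $\mathbf U^+$ centralizes the image of $x$. The group $\mathbf B^-$ normalizes the image of $y$ and acts on it by scalars.

The big cell $\mathbf U^+\mathbf B^-$ is open. By density, the sets $\mathbf U^+\mathbf B^-\gamma^{-1}$ with $\gamma\in G$ cover $\bG$, and so finitely many of them do. Also by density, the $G$-conjugates of the image of $x$ generate $\bG$. By \cite[2.2]{Bo}, there are then $\gamma_1,\dots,\gamma_m\in G$ such that
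\[
\Phi(a_1,\dots,a_m)=\prod_{i=1}^m\gamma_ix(a_i)\gamma_i^{-1}
\]
defines a dominant map $\mathbb A^m\to\bG$. After replacing $k_0$ by a larger finite subfield of $K$, we may thus assume that all $\gamma_i$ lie in $\bG(k_0)$, and that
\begin{equation}\label{cell}
h\,\bG(k_0)\ \text{ meets }\ \mathbf U^+\mathbf B^-\quad\text{for every }h\in G .
\end{equation}

\begin{lemma}\label{bounded}
There is an integer $r$ such that every element of $G$ is a product of $r$ elements of $\bG(k_0)\cup x(K)$.
\end{lemma}

\begin{proof}
Let $k_0\subset k\subset K$ with $q=|k|$ finite and large, and put $D=\dim\bG$. On a non-empty open subset of $\mathbb A^m$, the fibres of $\Phi$ have dimension $m-D$ and bounded degree. Each of them therefore has $O(q^{m-D})$ points over $k$. Since $|\bG(k)|=O(q^D)$, the set $\Phi(k^m)$ has density at least $c$ in $\bG(k)$, where $c>0$ does not depend on $k$.

The set $S=(\bG(k_0)\cup x(k))^{3m}$ is symmetric and contains $e$ and $\Phi(k^m)$. Hence $S^{\lceil3/c\rceil}$ is a subgroup of $\bG(k)$ of index at most $1/c$. For large $q$, the group $\bG(k)$ is quasisimple with centre of bounded order \cite[Theorem 24.17]{MT}, so it has no proper subgroup of such small index. Taking the union over $k$ proves the lemma.
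\end{proof}

\begin{lemma}\label{upgrade}
Let $k_0\subset k\subsetneq k'\subset K$, with $k'$ finite. In any unitary representation of $G$, a vector $\zeta$ that is fixed by some conjugate of $\bG(k')$ satisfies
\begin{equation}\label{up}
\|P_{x(k)}\zeta-P_{x(k')}\zeta\|\le6|k|^{-1/12}\|\zeta\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta$ be fixed by $h\bG(k')h^{-1}$. By \eqref{cell} we may assume that $h=ub$ with $u\in\mathbf U^+$ and $b\in\mathbf B^-$. This decomposition is unique, so $u,b\in G$. Hence $\zeta$ is fixed by $u\,y(tk')u^{-1}$ for some $t\in K^*$.

We claim that $k(\lambda t)=k'(t)$ for some $\lambda\in k'^*$. If $\lambda$ does not have this property, then $\lambda t$ lies in a maximal subfield $L\supset k$ of $k'(t)$. This field does not contain $k'$, so $[k'(t):L]=[k':L\cap k']$ is a prime divisor of $[k':k]$. There are at most $\log_2[k':k]\le|k'|^{1/2}$ such fields $L$. Each of them excludes at most one coset of $(L\cap k')^*$, and hence at most $|k'|^{1/2}-1$ values of $\lambda$. So fewer than $|k'|-1$ values are excluded, and the claim follows.

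Apply Lemma \ref{gap} to $\lambda t$, letting $\Gamma=\SL_2(k'(t))$ act through $u\varphi(\cdot)u^{-1}$. The group $B$ fixes $\zeta$. Since $u$ centralizes $x(K)$, we have $P_A=P_{x(k)}\ge P_{x(k')}\ge P_\Gamma$. So the left side of \eqref{up} is at most $\|(P_AP_B-P_\Gamma)\zeta\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lie}]
Let $\cH^G=\{0\}$ and suppose that some unit vector is not firm. Take $(g_n)$ and $\xi$ from Lemma \ref{limit}. For a finite field $k_0\subset k'\subset K$, let $\mathcal C(k')$ be the closed convex hull of the vectors of norm at most one that are fixed by some conjugate of $\bG(k')$. This set is $G$-invariant. Averaging a representing sequence over the finite groups $g_n^{-1}\bG(k')g_n$, we see that $\xi$ is represented by a sequence in $\mathcal C(k')$. Hence $J\xi\in\mathcal C(k')$ for every $k'$.

Fix a finite field $k_0\subset k\subset K$ and an element $g\in G$. Put
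\[
\eps=6|k|^{-1/12},\qquad\zeta=\pi[\bG(k)]\pi(g)J\xi .
\]
Then $\zeta$ is fixed by $\bG(k)$ and lies in every $\mathcal C(k')$. Lemma \ref{upgrade} and convexity give $\|\zeta-P_{x(k')}\zeta\|\le\eps$ for all $k'\supset k$. Letting $k'$ increase to $K$, we obtain $\|\zeta-P_{x(K)}\zeta\|\le\eps$.

So elements of $x(K)$ move $\zeta$ by at most $2\eps$. By Lemma \ref{bounded}, elements of $G$ move it by at most $2r\eps$. The closed convex hull of $\pi(G)\zeta$ contains $P_G\zeta=0$, whence $\|\zeta\|\le2r\eps$. This bound does not depend on $g$ and tends to zero as $k$ grows. Thus $J\xi$ is firm, contrary to Lemma \ref{limit}.
\end{proof}

\section{Representations on reflexive Banach spaces}\label{sec:refl}

We now prove Theorem \ref{reflexive}. The first implication is a variant of the argument in \cite[Section 6]{BF}. The second uses the classical fact that sufficiently thin sets have weakly almost periodic indicator functions (see \cite{Ch}). Related uses of the ICC property appear in \cite{So,FHTV}.

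\begin{proof}[Proof that (i) implies (ii)]
Let $E_0\subset E$ be the space of firm vectors, and let $M$ be the kernel of the action of $G$ on $E/E_0$. The second summand in \eqref{split} is contained in $E_0$. By Lemma \ref{transfer}, it suffices to show that $M=G$.

Otherwise there is $t\notin M$ whose conjugates lie in finitely many cosets $t_1M,\dots,t_lM$. Let $(F_n)$ be a right F\o lner sequence. The space $E^M$ is $G$-invariant, so for $v\in E^M$ we have
\[
\sup_g\|\pi[F_n]\pi(g)(v-\pi(t)v)\|\le\max_i\|\pi[F_n](1-\pi(t_i))\|\,\|v\|\longrightarrow0 .
\]
Thus $1-\pi(t)$ maps both summands of \eqref{split} into $E_0$. This means that $t\in M$, a contradiction.
\end{proof}

\begin{proof}[Proof that (ii) implies (i)]
Suppose that $Q$ is an ICC quotient of $G$. Let $(F_n)$ be a left F\o lner sequence in $G$, and let $D_n$ be the image of $F_n$ in $Q$. Choose finite symmetric sets $X_n$ increasing to $Q\setminus\{e\}$. We choose $b_n$ and then $a_n$ in $Q$, inductively, so that $A_n=a_nD_nb_n$ satisfies
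\begin{gather*}
b_nxb_n^{-1}\notin D_n^{-1}D_n\quad\text{and}\quad a_n^{-1}xa_n\notin D_nD_n^{-1}\quad\text{for }x\in X_n,\\
A_n\cap(X_nA_j\cup A_jX_n)=\emptyset\quad\text{for } j<n .
\end{gather*}
Each choice has to avoid finitely many cosets of subgroups of infinite index, namely centralizers and the trivial subgroup. This is possible by Neumann's lemma \cite{Ne}. By construction,
\begin{equation}\label{thin}
xA_i\cap A_j=A_ix\cap A_j=\emptyset\quad\text{if }x\in X_n\text{ and }\max(i,j)\ge n .
\end{equation}
Put $A=\bigcup_nA_n$. Then $xA\cap A$ and $Ax\cap A$ are finite for all $x\ne e$.

We check Grothendieck's double limit criterion \cite{Gr} for $1_A$. Suppose that both iterated limits of $1_A(x_iy_j)$ exist. They agree if one of the two sequences has a constant subsequence. Otherwise both vanish, since a limit equal to $1$ would make $xA\cap A$ or $Ax\cap A$ infinite for some $x\ne e$. So $1_A$ is weakly almost periodic.

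Every weakly almost periodic function on a group is a matrix coefficient of an isometric representation on a reflexive Banach space (see \cite{Me}). Write $1_A(x)=\psi(\pi(x)v)$ accordingly, and regard $\pi$ also as a representation of $G$. Lift $b_n$ to $\tilde b_n\in G$ and put $v_n=\pi[F_n\tilde b_n]v$. For a fixed $x\ne e$ and all large $n$, \eqref{thin} gives
\[
\psi(\pi(a_n)v_n)=1\quad\text{and}\quad\psi(\pi(xa_n)v_n)=0 .
\]
Since $(F_n\tilde b_n)$ is left F\o lner, a norm limit $w$ of $(v_n)$ would be invariant. It would then satisfy both $\psi(w)=1$ and $\psi(w)=0$. So (ii) fails.
\end{proof}

\section{Failures of the Left Strong Ergodic Theorem}\label{sec:fail}

\subsection{Normal series of infinite length}\label{sub:ut}
Let $U=\bigcup_nU_n$, where $U_n$ is the group of upper unitriangular $n\times n$ matrices over $\bF_2$, placed in the upper left corner of an $\bN\times\bN$ matrix. The group $U$ retracts onto each $U_n$, so it is residually nilpotent. Let $R_j$ consist of the elements whose non-zero off-diagonal entries lie in the first $j$ rows. These normal subgroups exhaust $U$, and each $R_j/R_{j-1}$ is abelian.

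The group $U$ acts transitively on the infinite set $X$ of columns in $\bF_2^{\bN}$ with finitely many zero entries. So $\ell^2(X)$ has no non-zero invariant vectors. Fix $x\in X$ and choose $g_n\in U$ such that the first $n$ entries of $g_nx$ vanish. Then $U_n$ fixes $g_nx$, so $\|\pi[U_ng_n]1_{\{x\}}\|=1$ for all $n$. Hence the LSET fails for $U$. In the language of \cite{BF}, the stabilizer of $x$ is conjugation-thick.

\subsection{Highly transitive groups}
A finitely generated group has no proper conjugation-thick subgroup, so Theorem \ref{fail} needs a different construction. We build the required positive definite function by successive approximation.

Let $G$ be amenable and act highly transitively on an infinite set $X$. Let $\mathcal M$ be the set of finitely supported probability measures on the set $V$ of finite subsets of $X$. We say that $\nu\in\mathcal M$ \emph{lives on} $Y\subset X$ if it is supported on subsets of $Y$. For measures living on disjoint sets, $\nu\otimes\nu'$ is the law of the union of independent samples. The function
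\[
\phi_\nu(s)=\big\langle\sqrt{s\nu},\sqrt\nu\big\rangle_{\ell^2(V)}
\]
is positive definite and takes values in $[0,1]$. It satisfies $1-\phi_\nu(s)\le\frac12\|s\nu-\nu\|_1$ and $\phi_\nu(g^{-1}sg)=\phi_{g\nu}(s)$.

\begin{lemma}\label{absorb}
For every $\nu\in\mathcal M$, every finite $S\subset G$ and every $\eps>0$, there are $\nu'\in\mathcal M$ and $g\in G$ such that
\[
|\phi_{\nu'}(s)-\phi_\nu(s)|\le\eps\quad\text{and}\quad\phi_{\nu'}(g^{-1}sg)\ge1-\eps\quad\text{for all }s\in S .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{fail}]
Choose $x\in X$ and $s_0\in G$ with $s_0x\ne x$, and finite sets $D_n\ni s_0$ increasing to $G$. Let $\nu_0$ be the point mass at $\{x\}$, so that $\phi_{\nu_0}(s_0)=0$. For $n\ge1$, obtain $\nu_n$ and $g_n$ by applying Lemma \ref{absorb} to $\nu_{n-1}$, with
\[
\eps=2^{-n-1}\quad\text{and}\quad S=D_n\cup\bigcup_{j<n}g_j^{-1}D_jg_j .
\]
The functions $\phi_{\nu_n}$ converge pointwise to a positive definite function $\phi$ with $\phi(e)=1$. It satisfies $\phi(s_0)\le1/2$, and $\phi(g_n^{-1}sg_n)\ge1-2^{-n}$ for $s\in D_n$.

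Let $(\pi,w)$ be the GNS representation of $\phi$. Then $w$ is not invariant, while $\|\pi(sg_n)w-\pi(g_n)w\|\to0$ for every $s$. The normalization $v$ of $w-P_Gw$ has the same property, and it lies in the complement of the invariant vectors. For any finite sets $F_n$, we get $\|\pi[F_ng_{m_n}]v\|\to1$ if $m_n$ grows fast enough. This is flabbiness, and it contradicts the LSET when $(F_n)$ is left F\o lner.
\end{proof}

The measure $\theta$ below is a classical analogue of the catalyst for coherent state exchange of Leung, Toner and Watrous \cite{LTW}.

\begin{proof}[Proof of Lemma \ref{absorb}]
We may assume that $e\in S$. Let $\nu$ live on a non-empty finite set $Y_0$. Choose an integer $L\ge4/\eps$ and a non-empty finite set $F\subset G$ with $|sF\triangle F|\le\eps|F|$ for all $s\in S$.

Each $z\in X$ defines an equivalence relation on $F$, in which $a\sim b$ means $a^{-1}z=b^{-1}z$. Infinitely many points define the same relation. From these we pick, one point at a time, a set $Z$ of size $L|Y_0|$ such that
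\begin{itemize}
\item the sets $F^{-1}z$, for $z\in Z$, are pairwise disjoint;
\item the set $W=FF^{-1}Z$ satisfies $SW\cap SY_0=\emptyset$.
\end{itemize}
At each step only finitely many points are forbidden. For $a,b\in F$, the maps $a^{-1}|_Z$ and $b^{-1}|_Z$ are now equal if $a\sim b$, and have disjoint images otherwise.

Split $Z$ into sets $Y_1,\dots,Y_L$ and identify each of them with $Y_0$. Let $\nu^{(j)}$ be the copy of $\nu$ on $Y_j$, and put
\[
\theta=\frac1L\sum_{j=0}^{L-1}\nu^{(1)}\otimes\dots\otimes\nu^{(j)},
\]
where the term $j=0$ is the point mass at $\emptyset$. Let $c$ be the cyclic shift $Y_0\to Y_1\to\dots\to Y_L\to Y_0$. Then $c(\nu\otimes\theta)$ is the same average taken over $1\le j\le L$. Hence
\begin{equation}\label{shift}
\|c(\nu\otimes\theta)-\theta\|_1\le2/L .
\end{equation}

With $b$ running over representatives of the equivalence classes in $F$, define
\[
\Theta=\bigotimes_b b^{-1}\theta,\qquad\beta=\frac1{|F|}\sum_{a\in F}a\Theta,\qquad\nu'=\nu\otimes\beta .
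\]
The measure $\beta$ lives on $W$, and $\|s\beta-\beta\|_1\le\eps$ for $s\in S$. Since $SW\cap SY_0=\emptyset$, we have $\phi_{\nu'}(s)=\phi_\nu(s)\phi_\beta(s)$ for $s\in S$. This gives the first inequality.

By high transitivity, some $g\in G$ agrees with $c$ on $Y_0\cup Z$ and fixes $W\setminus Z$ pointwise. For each $a\in F$ we can write $a\Theta=\theta\otimes\theta_a$, with $\theta_a$ living on $W\setminus Z$. So \eqref{shift} gives $\|g\nu'-\beta\|_1\le2/L$. Therefore $\|sg\nu'-g\nu'\|_1\le\eps+4/L\le2\eps$ for $s\in S$, which gives the second inequality.
\end{proof}

\end{document}
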